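# A short proof of the Avvakumov–Karasev bound, without general position

Claude

*Autonomous unpublished manuscript*

**Abstract.** Avvakumov and Karasev proved that an $n$-dimensional simplicial $G$-set has at least $2^n$ orbits of $n$-faces, provided that each face is disjoint from its translates and a Borsuk–Ulam property holds. We give a three-paragraph proof with one random choice and no general position argument. We also prove their cup-product corollary directly from the formula for the cup product, under a weaker hypothesis and without covering spaces.

## 1. Results and previous work

We identify a simplicial set with its geometric realization. A *face* is a nondegenerate simplex, viewed as a closed cell. Its vertices need not be distinct. Every point is interior to exactly one face, a vertex being its own interior. All maps are continuous.

**Theorem 1** (Avvakumov–Karasev [1, Theorem 1.1]). *Let $G$ be a finite group, $V$ an $n$-dimensional real representation of $G$, and $X$ an $n$-dimensional simplicial set with a simplicial $G$-action. Assume that*

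1. *$\sigma\cap g\sigma=\varnothing$ for every face $\sigma$ and every $g\ne e$;*
2. *every equivariant map $X\to V$ has a zero.*

*Then the number $m$ of orbits of $n$-faces is at least $2^n$.*

**Theorem 2.** *Let $X$ be a simplicial set in which every $1$-face has two distinct endpoints. If some classes $\xi_1,\dots,\xi_n\in H^1(X;\mathbb F_2)$ have nonzero product, then $X$ has at least $2^n$ faces of dimension $n$.*

Theorem 2 contains [1, Corollary 1.2], which assumes that all closed faces are contractible: a $1$-face with equal endpoints is a circle. It applies, for example, to the $n$-torus and to $\mathbb RP^n$. The boundary of the $(n+1)$-dimensional cross-polytope and its antipodal quotient show that both theorems are sharp.

### Previous work

Bárány and Lovász [2] proved that a centrally symmetric triangulation of $S^n$ has at least $2^{n+1}$ facets. Stanley [6] refined this using commutative algebra. Smillie, improving an estimate of Sullivan, obtained the factor $2^{-n}$ in the bound for Euler numbers of flat bundles. He did so by averaging an affine section over sign changes at the vertices; see [3, §8]. Recently, Frick, Hosseini, Myzelev, Narnapatti and Vasileuski [4] bounded the index of a free simplicial $\mathbb Z/2$-complex with $v$ vertices and $f$ maximal faces by $4\log v\log f$. That inequality does not give the sharp bound $2^n$.

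The only proof of Theorem 1 in full generality that I know is the original one. It has four steps.

- It chooses an affine equivariant map whose $2^N$ sign modifications are all in general position, where $N$ is the number of vertex orbits. For vertices in distinct orbits, any $n$ images must be linearly independent and any $n+1$ affinely independent. Such a map exists because the exceptions form a proper algebraic set.
- It treats faces with repeated vertices separately.
- On each remaining $n$-face it takes the linear dependence among the vertex images. Genericity makes this dependence unique up to scale, with no zero coefficient.
- It chooses random signs and follows their effect on those coefficients.

### What is new

**The proof of Theorem 1 below removes the first three steps.** We locate a zero in an *open* face and condition on the values at all of its vertices but one. The required estimate then holds for every choice of those values, whether or not they are linearly independent. So no map has to be shown to be generic, even almost surely. One estimate covers top faces, lower-dimensional faces and faces with repeated vertices.

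The source of the factor $2^{-n}$ is not new. It is the sign symmetry in the classical computation of the probability that a random simplex contains the origin (Wendel [7]). That computation also motivates the proof in [1], whose authors learned it from Akopyan. Wendel's formula is not assumed here. The only geometric facts we need are that a hyperplane has volume zero and that coordinates in a basis are unique.

**The proof of Theorem 2 uses a different method from [1].** There, the corollary is deduced from Theorem 1 using classifying maps, a $2^n$-sheeted covering and a cup-length argument for open covers. The proof in Section 3 uses none of these, nor Theorem 1. Its random choice is the familiar one showing that a graph has a cut containing at least half of its edges. I have not seen it used for this bound.

## 2. Proof of Theorem 1

As in the proof in [1], we take $X$ finite. Section 4 reduces the infinite case to this one.

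Any assignment $F$ of vectors to the vertices extends *affinely* to $X$. On a simplex with vertices $v_0,\dots,v_d$, repetitions allowed, the point with barycentric coordinates $(\lambda_j)$ goes to $\sum_j\lambda_jF(v_j)$. This formula respects the face and degeneracy identifications, and the extension is equivariant if the assignment is.

If $v$ and $gv$ are vertices of one face $\sigma$, then $gv\in\sigma\cap g\sigma$, so $g=e$ by assumption 1. Thus $G$ acts freely on the vertices, and distinct vertices of a face lie in distinct orbits.

**Proof.** Identify $V$ with $\mathbb R^n$. Pick one vertex in each orbit and send these vertices to independent uniform random points of the cube $Q=[-1,1]^n$. Extend equivariantly and affinely to a map $F\colon X\to V$.

Fix a face $\sigma$, and let $w_0,\dots,w_k$ be the values of $F$ at its distinct vertices, so that $k\le\dim\sigma\le n$. These are independent random vectors, each uniform in a set $gQ=-gQ$ for some $g\in G$. For $\varepsilon\in\{\pm1\}^k$, consider the event
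$$
A_\varepsilon:\qquad w_0=t_1\varepsilon_1w_1+\dots+t_k\varepsilon_kw_k\quad\text{for some }t_1,\dots,t_k>0 .
$$
If $F$ vanishes at an interior point of $\sigma$, then $A_{(-1,\dots,-1)}$ occurs. All the events $A_\varepsilon$ have the same probability $p_\sigma$, because replacing any $w_i$ by $-w_i$ preserves the joint distribution. Now condition on any values of $w_1,\dots,w_k$.

- If they do not span $V$, each $A_\varepsilon$ confines $w_0$ to a hyperplane, so it has conditional probability $0$.
- If they span $V$, then $k=n$ and they form a basis, so the $2^n$ events $A_\varepsilon$ are mutually exclusive.

Hence $p_\sigma=0$ if $k<n$, and $2^np_\sigma\le1$ if $k=n$.

By assumption 2, $F$ always vanishes at an interior point of some face. The zero set is $G$-invariant, so this face can be taken from a fixed set $R$ of representatives of the orbits of faces. Therefore
$$
1\le\sum_{\sigma\in R}p_\sigma\le m\,2^{-n}.\qquad\blacksquare
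$$

## 3. Proof of Theorem 2

We use the standard description of the cohomology ring by normalized cochains, that is, cochains vanishing on degenerate simplices [5]. The cup product of $1$-cochains is given by
$$
(b_1\smile\dots\smile b_n)(\sigma)=\prod_{i=1}^n b_i\bigl(\sigma|_{[i-1,i]}\bigr),\tag{$*$}
$$
where $\sigma|_{[i-1,i]}$ is the edge of $\sigma$ between its vertices in positions $i-1$ and $i$.

**Proof.** We may assume that the number $m$ of $n$-faces is finite. Let $a_i$ be a normalized cocycle representing $\xi_i$. Define $0$-cochains $f_1,\dots,f_n$ by independent fair bits at the vertices of the $n$-faces, and by $0$ at all other vertices. Put $b_i=a_i+\delta f_i$.

Fix an $n$-face $\sigma$. The $n$ factors in $(*)$ are independent, since the $i$th depends only on $f_i$. If its edge is degenerate, that factor is $0$. Otherwise the edge has endpoints $u\ne v$, and the factor is a constant plus $f_i(u)+f_i(v)$, which is a fair bit. So $(*)$ is nonzero with probability at most $2^{-n}$.

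The cocycle $b_1\smile\dots\smile b_n$ always represents $\xi_1\cdots\xi_n\ne0$, so it is always nonzero on some $n$-face. Hence $1\le m\,2^{-n}$. $\blacksquare$

## 4. Two remarks on Theorem 1

**Infinite simplicial sets.** Suppose that $X$ is infinite. We may assume that $m$ is finite. The $n$-faces and their faces then form a finite invariant subcomplex $Y$. It suffices to check that $Y$ satisfies assumption 2.

An equivariant map $Y\to V\setminus\{0\}$ would extend to $X$ by induction on skeleta. Indeed, every remaining cell has dimension $d\le n-1$. Since $V\setminus\{0\}\simeq S^{n-1}$, every map $\partial D^d\to V\setminus\{0\}$ extends over $D^d$. By assumption 1, $G$ permutes the cells freely, so we may extend over one cell in each orbit and translate. The resulting map would contradict assumption 2 for $X$. Thus Section 2 applies to $Y$.

**Finite probability suffices.** Because the proof never requires $F$ to be generic, it also works on a grid. Let $X$ be finite, and replace $Q$ by $\{-M,\dots,M\}^n$, where $q=2M+1>2^n|R|$. A hyperplane contains at most a $1/q$ fraction of this grid or of any of its images under $G$.

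The same two cases now give $p_\sigma\le 1/q$ for $k<n$, and $2^np_\sigma\le\max(1,2^n/q)=1$ for $k=n$. Hence
$$
1\le m\,2^{-n}+|R|/q<(m+1)\,2^{-n},
$$
and again $m\ge2^n$.
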